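\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\val}{\operatorname{val}}
\newcommand{\inp}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\Ram}{\exists^{\mathsf{ram}}}
\newcommand{\vnz}{$\mathrm{VASS}_{nz}$}

\title{Fair Model Checking of Vector Addition Systems\\ with Zero-Tests or a Stack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that one can decide whether a pushdown vector addition system has an infinite run that satisfies a given $\omega$-regular property and visits each of finitely many Presburger sets infinitely often. This follows from a more general theorem: it is decidable whether a relation defined by such a system has an infinite directed clique. These relations are not semilinear, and to our knowledge both statements are new even for Petri nets. For systems with nested zero-tests, we show that the definable relations are effectively closed under the Ramsey quantifier. The model-checking problem above, and a whole logic containing it, are then Ackermann-complete. Branching time behaves differently: the semilinear home-space problem, which is decidable for Petri nets, becomes undecidable with a single zero-test.
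\end{abstract}

\section{Introduction}

\paragraph{Context: counters, zero-tests and recursion.}
A vector addition system (VAS), or Petri net, has nonnegative counters that it can increase and decrease but cannot test for zero. It is the usual abstraction of a server interacting with an unbounded population of finite-state clients. A zero-test lets the server check that a critical section is empty, and a stack lets it run recursive code. Reachability is now decidable for both extensions. Reinhardt~\cite{Rei08} proved this for nested zero-tests, and Guttenberg, Czerwi\'nski and Lasota~\cite{GCL25} gave an Ackermannian upper bound. Guttenberg, Keskin and Meyer~\cite{GKM26} proved it for pushdown VAS.

Bonnet, Finkel, Leroux and Zeitoun~\cite{BFLZ12} went from reachability to model checking in the case of one zero-test. They computed the cover and decided LTL over actions. They asked which other logical properties stay decidable, and named nested tests and the stack as the next models to study. We address their question for all three models.

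\paragraph{Fairness specifications.}
LTL over actions is decided by looking for a loop that can be repeated forever~\cite{Esp94,BFLZ12}. Once reachability is available, that argument adapts easily to a stack. But actions cannot express the assumptions under which liveness properties are usually meant to hold. Weak fairness, for instance, asks that every transition be infinitely often taken \emph{or disabled}, and being disabled is a non-monotone property of the counters.

Such properties cannot be used freely. An invariant can force a counter to be zero in designated states, so invariants are undecidable, and so is strong fairness~\cite{Car87}. Jan\v car~\cite{Jan90} showed that for VAS one can still require several predicates to hold \emph{infinitely often}, when these predicates compare counters with constants. Path logics~\cite{AH11,BS11} allow Presburger constraints, but at finitely many positions only.

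A general tool for recurrence properties is the \emph{Ramsey quantifier}, which asserts that a relation $R$ has an infinite sequence with $R(c_i,c_j)$ for all $i<j$. Bergstr\"a\ss er, Ganardi, Lin and Zetzsche studied it for automatic relations~\cite{BGLZ22} and eliminated it from existential Presburger arithmetic~\cite{BGLZ24}. Reachability relations of VAS belong to neither class.

\paragraph{Our contribution.}
The main result is that the Ramsey quantifier is decidable on the relations defined by pushdown VAS (Theorem~\ref{thm:main}). As a consequence, we can model-check pushdown VAS against $\omega$-regular properties under any finite set of Presburger fairness constraints (Theorem~\ref{thm:mc}). The constraints may even relate pairs of positions. For example, one can decide whether some weakly fair run visits $x=y$ infinitely often while $z-x$ is unbounded from above.

For nested zero-tests we obtain more. The Ramsey quantifier can be \emph{eliminated}, in polynomial time (Theorem~\ref{thm:elim}). It can therefore be nested at will with reachability and existential quantification, and the resulting logic is Ackermann-complete.

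Finally, we show that these results do not extend to the branching-time property ``from every reachable configuration, the semilinear set $H$ is reachable''. Jan\v car and Leroux~\cite{JL24} proved it decidable for VAS. With one zero-test it is undecidable (Theorem~\ref{thm:home}).

\paragraph{The difficulty.}
First, fair runs need not be periodic. Take the VAS with actions $(-1,2)$ and $(2,-1)$, started at $(1,0)$, and require each counter to be zero infinitely often. Such runs exist. Every action adds $1$ to the sum of the counters, so the sum at least doubles on each trip from one axis to the other. A witness must describe geometric growth, and the ratio is not known in advance.

Second, semilinear invariants cannot refute the existence of a clique. The relation $x<y\le 2^x$ is definable by a VAS~\cite{HP79}. It has no infinite clique, since each $x$ has finitely many successors. Yet every semilinear superset contains all pairs with $x$ large and $y>x$, and so has one.

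We must therefore reason about the ways in which a run can be \emph{pumped}, and quantify over all runs. A pump inserts cycles at unboundedly many places. Each cycle may borrow tokens from the run but must return them, and checking this takes unboundedly many zero-tests. With nested tests, there is room for these checks. With a stack, the two sides of an inserted context must be checked separately, and the checks cross the stack discipline.

\paragraph{The schema of our proof.}
\begin{enumerate}
\item In Section~\ref{sec:lasso} we show that a relation has an infinite clique exactly when one of its runs has a \emph{geometric lasso} among its pumps. We then express the existence of a lasso by linear constraints on $2k+5$ pumps, where $k$ is the dimension.
\item In Section~\ref{sec:nested} we show that nested zero-tests can define their own pumps. This eliminates the Ramsey quantifier.
\item In Section~\ref{sec:stack} we over-approximate the pumps of a pushdown VAS by letting cycles borrow freely from counters above a threshold $B$. Each approximation is definable. If all of them contain a lasso, a limit argument produces a true one.
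\item Section~\ref{sec:mc} derives the model-checking results, and Section~\ref{sec:home} proves undecidability.
\end{enumerate}

The ordering on runs and the description of pumps are not ours. They go back to Jan\v car~\cite{Jan90}, Hauschildt~\cite{Hau90} and Leroux~\cite{Ler11}, and appear in~\cite{BFLZ12} as productive sequences. They were extended to nested tests by Bonnet~\cite{Bon13} and to grammars by Leroux, Praveen, Schnoebelen and Sutre~\cite{LPSS19}, and were axiomatized in~\cite{ASSZ24}. Pumping directions are computed in~\cite{Hau90,GCL25} in order to decide semilinearity. Geometric witnesses of nontermination were used for linear loops by Leike and Heizmann~\cite{LH18}.

\section{Preliminaries}

\paragraph{Orderings.}
Vectors are compared componentwise. We put $\N_\omega=\N\cup\{\omega\}$, with $n<\omega$ and $\omega+n=\omega$ for $n\in\Z$. A quasi-order is a \emph{wqo} if every infinite sequence has an infinite nondecreasing subsequence. Subsets, finite products and finite disjoint unions of wqos are wqos. So are $\N^d$ (Dickson), words over a wqo under embedding (Higman), and ordered trees labeled by a wqo under homeomorphic embedding (Kruskal).

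\paragraph{Monoids and semilinear sets.}
A \emph{monoid} is a subset of $\N^n$ that contains $0$ and is closed under sums. Relations are composed from left to right, and a composition of monoids is a monoid. A \emph{linear set} has the form $b+\N p_1+\dots+\N p_r$, with \emph{base} $b$ and \emph{periods} $p_i$. Finite unions of linear sets are \emph{semilinear}. They are effectively the sets definable in Presburger arithmetic.

\paragraph{Cliques.}
An \emph{infinite clique} of $R\subseteq\N^k\times\N^k$ is a sequence $(c_n)_{n\ge0}$ with $(c_i,c_j)\in R$ for all $i<j$. Repetitions are allowed, and can be excluded by intersecting $R$ with $x\ne y$. The formula $\Ram x,y\;\varphi(z,x,y)$ holds at $z$ if the relation $\varphi(z,\cdot,\cdot)$ has an infinite clique.

\section{Vector Addition Systems with zero-tests or a stack}

\begin{definition}
A \emph{VAS with states and nested zero-tests} (\vnz) of dimension $d$ has finitely many states and transitions $(p,a,\ell,q)$, where $a\in\Z^d$ and $0\le\ell\le d$. Such a transition leads from $(p,x)$ to $(q,x+a)$ provided that $x(1)=\dots=x(\ell)=0$ and $x+a\ge0$. We call $\ell$ its \emph{level}.
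\end{definition}

Systems with one zero-test use the levels $0$ and $1$ only.

\begin{theorem}[\cite{Rei08,GCL25,CO21,Ler21}]\label{thm:nz}
Reachability for \vnz{} is Ackermann-complete. Hardness holds without zero-tests.
\end{theorem}

\begin{definition}
A \emph{pushdown VAS} has finitely many states, stack symbols and transitions $(p,\gamma,a,w,q)$. Such a transition leads from $(p,\gamma u,x)$ to $(q,wu,x+a)$ provided that $x+a\ge 0$. The initial configuration has one symbol on its stack.
\end{definition}

For finite runs, grammars are more convenient. A \emph{grammar-controlled VAS} (GVAS) of dimension $d$ is a context-free grammar $G$ whose terminals are vectors of $\Z^d$. Let $\Delta(w)$ be the sum of the letters of a word $w$. We write $x\to_G y$ if $G$ generates a word $w$ such that $y=x+\Delta(w)$ and $x+\Delta(w')\ge0$ for every prefix $w'$ of $w$.

\begin{definition}
A set $S\subseteq\N^n$ is \emph{definable} if $S=\{v\mid 0\to_G(v,0)\}$ for some GVAS $G$. The first $n$ counters are the \emph{outputs}.
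\end{definition}

\begin{lemma}\label{lem:closure}
Semilinear sets and the relations $\to_G$ are definable. Definable sets are effectively closed under union, product, intersection and projection.
\end{lemma}
\begin{proof}
Loops generate a linear set. For a union, choose one of the two grammars. For a product, run one after the other on disjoint counters. For an intersection, run the product and append loops that decrement the $i$th output of both grammars while incrementing a fresh $i$th output. To project an output away, append a loop that decrements it. To define $\to_G$, first fill two copies of the counters with the same vector, then run $G$ on the second copy.
\end{proof}

We use the theorem of Guttenberg, Keskin and Meyer in the following form.

\begin{theorem}[\cite{GKM26}]\label{thm:gkm}
Given a definable set $S\subseteq\N^n$, one can compute finitely many linear subsets of $\Z^n$ whose union contains $S$, each with the following property. If $v$ belongs to the linear set and $p$ is a combination of all its periods with positive integer coefficients, then $v+\ell p\in S$ for all large $\ell$. In particular, emptiness of $S$ is decidable.
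\end{theorem}

This combines their deconstruction proposition and their iteration theorem (Sections~2 and~3.3 of the arXiv version). One deconstructs the grammar with source $0$ and target $(\omega,\dots,\omega,0,\dots,0)$. The linear sets are the restrictions of the resulting perfect systems.

\section{Cliques and geometric lassos}\label{sec:lasso}

We first isolate what we need to know about runs.

\begin{definition}
A \emph{pumping structure} for $S\subseteq\N^n$ consists of a wqo $(\Omega,\sqsubseteq)$ of \emph{witnesses}, a surjection $\val:\Omega\to S$, and a monoid $\Pi(\rho)\subseteq\N^n$ for each witness $\rho$, such that:
\begin{enumerate}
\item[(P1)] $\val(\rho)+\Pi(\rho)\subseteq S$;
\item[(P2)] if $\rho\sqsubseteq\rho'$, then $\val(\rho')-\val(\rho)\in\Pi(\rho)$ and $\Pi(\rho)\subseteq\Pi(\rho')$.
\end{enumerate}
\end{definition}

For a monoid $\Pi\subseteq\N^k\times\N^k$, let $\Pi_0=\{q\mid(0,q)\in\Pi\}$. For a witness with value $(c,c')\in\N^k\times\N^k$, call $c'-c$ its \emph{gap}.

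\begin{definition}
Let $g\in\Z^k$. A \emph{lasso} for $(\Pi,g)$ is a vector $\delta$ such that
\[
\delta,\ \delta+g,\ \delta-g\in\Pi_0
\qquad\text{and}\qquad
(\delta,M\delta)\in\Pi\ \text{ for some integer }M\ge1.
\]
A witness $\rho$ with gap $g$ \emph{has a lasso} if there is one for $(\Pi(\rho),g)$.
\end{definition}

\begin{theorem}\label{thm:lasso}
Let $R\subseteq\N^k\times\N^k$ have a pumping structure, and let $\mu\ge1$. If some witness has a lasso, then $R$ has an infinite clique. If $R$ has an infinite clique, then some witness whose gap is divisible by $\mu$ has a lasso.
\end{theorem}

\begin{proof}
Let $\rho$ have value $(c,c')$, gap $g$ and lasso $\delta$ with ratio $M$. Put $t_0=0$, $t_{n+1}=Mt_n+1$ and $c_n=c+t_n\delta$. For $i<j$ we have $t_j\ge Mt_i+1$, hence
\[
(c_i,c_j)-(c,c')=t_i(\delta,M\delta)+(t_j-Mt_i-1)(0,\delta)+(0,\delta-g)\in\Pi(\rho).
\]
By (P1), $(c_n)_n$ is a clique.

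Conversely, let $(c_n)_n$ be a clique. Passing to a subsequence, we may assume that all $c_n$ are congruent modulo $\mu$. For $i<j$ choose a witness $\rho_{i,j}$ with value $(c_i,c_j)$. By Ramsey's theorem, after passing to a further subsequence, the truth value of each of the statements
\begin{equation}\label{eq:ramsey}
\rho_{i,j}\sqsubseteq\rho_{i,l}\quad(i<j<l),
\qquad\qquad
\rho_{i,j}\sqsubseteq\rho_{l,m}\quad(i<j<l<m)
\end{equation}
does not depend on the indices. Both are true. Otherwise $(\rho_{0,j})_j$ or $(\rho_{2j,2j+1})_j$ would contradict the wqo property.

Let $e_j=c_{j+1}-c_j$. Increasing chains of subgroups of $\Z^k$ stabilize. So there is $i\ge3$ with $e_i=\sum_{j=1}^{i-1}n_je_j$ for some integers $n_j$. Let $\rho=\rho_{i,i+1}$ and $\Pi=\Pi(\rho)$. The gap of $\rho$ is $e_i$, which is divisible by $\mu$.

For $1\le j<i$, we have $\rho_{0,j}\sqsubseteq\rho_{0,j+1}$ and $\rho_{0,j}\sqsubseteq\rho$ by~\eqref{eq:ramsey}. So $e_j\in\Pi_0$ by (P2). Put $s=c_i-c_1=e_1+\dots+e_{i-1}$, and let $t\ge1$ bound all $|n_j|$. Then $s$ and $ts\pm e_i$ belong to $\Pi_0$.

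From $\rho_{1,2}\sqsubseteq\rho$ and (P2) we get $(c_i-c_1,c_{i+1}-c_2)\in\Pi$. Adding $(0,e_1)$ gives $(s,s+e_i)\in\Pi$. Adding $(0,ts-e_i)$ then gives $(s,(t+1)s)\in\Pi$. Hence $\delta=ts$ is a lasso, with $M=t+1$.
\end{proof}

The condition $(\delta,M\delta)\in\Pi$ multiplies two unknowns, which our systems cannot do. The next lemma removes the multiplication.

\begin{lemma}\label{lem:linear}
There is a lasso for $(\Pi,g)$ if and only if there are $s_0,\dots,s_{k+1}\in\N^k$ such that $\Pi$ contains the $2k+5$ vectors
\begin{equation}\label{eq:chain}
(0,s_0),\quad(0,s_0+g),\quad(0,s_0-g),\quad(0,s_{j+1}-s_j),\quad(s_j,s_{j+1})\qquad(0\le j\le k).
\end{equation}
\end{lemma}

\begin{proof}
Given a lasso, take $s_j=M^j\delta$. Conversely, put $f_0=s_0$ and $f_{j+1}=s_{j+1}-s_j$. All $f_i$ lie in $\Pi_0$. The vectors $f_1,\dots,f_{k+1}$ are linearly dependent. So for some $j\le k$ there are integers $N\ge1$ and $n_i$ with $Nf_{j+1}=\sum_{i\le j}n_if_i$.

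Let $\delta=Ns_j$. Since $\delta-s_0\in\Pi_0$, the vectors $\delta$ and $\delta\pm g$ are in $\Pi_0$. For $M=1+\max_i|n_i|$ we have
\[
M\delta-Ns_{j+1}=\sum_{i\le j}\bigl((M-1)N-n_i\bigr)f_i\in\Pi_0 .
\]
Together with $(\delta,Ns_{j+1})\in\Pi$, this gives $(\delta,M\delta)\in\Pi$.
\end{proof}

\section{Eliminating the Ramsey quantifier for nested zero-tests}\label{sec:nested}

In this section, \emph{formulas} have variables ranging over $\N$. They are built from linear equations using $\wedge$, $\vee$, $\exists$ and the following \emph{monotone closure}. Let $\psi(u,v)$ be a formula whose free variables are among the two $k$-tuples $u,v$. Then $\psi^\circledast(x,y)$ is a formula, which defines the reflexive and transitive closure of
\[
\psi^\uparrow=\{(u+e,v+e)\mid\psi(u,v),\ e\in\N^k\}.
\]
The next proposition is essentially due to Reinhardt~\cite{Rei08}. We recall its proof.

\begin{proposition}\label{prop:formulas}
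Satisfiability of formulas reduces in polynomial time to reachability for \vnz. Conversely, the reachability relation of a \vnz{} is defined by a formula computable in exponential time.
\end{proposition}

\begin{proof}
For each formula $\varphi$ we build a \vnz{} $M_\varphi$ with a list of work counters followed by untested output counters. Its runs from zero to the final state that end with zero work counters will output exactly the solutions of $\varphi$.

For an equation, two work counters accumulate its two sides while the outputs are incremented, and are then decremented together. For $\vee$, $\wedge$ and $\exists$ we proceed as in Lemma~\ref{lem:closure}. We list the work counters of the first machine, then those of the second, then the former outputs. A test of the second machine also tests the work counters of the first. This is harmless, as they no longer change and must end at zero.

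For $\psi^\circledast(x,y)$, add work counters $c$ after the outputs $u,v$ of $M_\psi$. Guess $x$ and copy it into $c$. Then repeat the following: run $M_\psi$, decrement $u$ and $c$ together, move $v$ into $c$, and test $u$, $v$ and the work counters of $M_\psi$ for zero. Finally move $c$ into $y$.

For the converse, encode states as unit vectors. Let $t_\ell$ be the one-step relation of the transitions of level $\ell$. Let $R_\ell$ be reachability using levels at most $\ell$, with $R_{-1}$ the identity. Let $M_\ell$ be the restriction of $t_\ell\circ R_{\ell-1}$ to configurations whose first $\ell$ counters are zero. Then
\[
R_\ell=R_{\ell-1}\ \cup\ R_{\ell-1}\circ M_\ell^*\circ t_\ell\circ R_{\ell-1}.
\]
The relation $M_\ell$ is invariant under adding a vector to the remaining counters. So, after dropping the first $\ell$ counters, $M_\ell^*$ coincides with $M_\ell^\circledast$ on encodings of configurations. Indeed, the unit vectors leave no room for a shift on the state components.
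\end{proof}

\begin{lemma}\label{lem:selfpump}
The set defined by a formula $\varphi$ has a pumping structure with the following property. Given $m$, one can compute, in time polynomial in $|\varphi|$ and $m$, a formula $\varphi^{[m]}$ that defines
\[
\{(\val(\rho),p_1,\dots,p_m)\mid\rho\in\Omega,\ p_1,\dots,p_m\in\Pi(\rho)\}.
\]
\end{lemma}

\begin{proof}
We use induction on $\varphi$. Each variable gets $m$ companion variables. A variable that does not occur is accommodated by taking the product of $\Omega$ and of each $\Pi(\rho)$ with $\N$.

For an equation, the witnesses are its solutions, ordered by $\le$, and $\Pi(\rho)$ is the set of nonnegative solutions of the homogeneous equation. For $\vee$, take the disjoint union of the two structures. For $\wedge$, take pairs of witnesses with equal values, with the product order and the intersection of the monoids. For $\exists$, project the values and the monoids. In these cases (P1) and (P2) are immediate, and $\varphi\mapsto\varphi^{[m]}$ commutes with the three connectives.

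Now let $\varphi=\psi^\circledast$. A \emph{step} is a pair $\sigma=(\rho,e)$, with $\rho$ a witness for $\psi$ and $e\in\N^k$. Give steps the product order, the value $\val(\rho)+(e,e)$, and the monoid $\Pi(\sigma)=\Pi(\rho)+\{(f,f)\mid f\in\N^k\}$. This is a pumping structure for $\psi^\uparrow$.

A witness for $\varphi$ is a sequence $\pi=x_0\sigma_1x_1\cdots\sigma_nx_n$ with $\val(\sigma_i)=(x_{i-1},x_i)$. Its value is $(x_0,x_n)$. Let $\pi\sqsubseteq\pi'$ if $\val(\pi)\le\val(\pi')$ and $\sigma_1\cdots\sigma_n$ embeds into the word of steps of $\pi'$. This is a wqo. For $x\in\N^k$ put
\[
T_x=\{(a,b)\in\N^k\times\N^k\mid\varphi(x+a,x+b)\}.
\]
This relation is reflexive, transitive and grows with $x$. It is a monoid, since $(a,b),(a',b')\in T_x$ lead from $x+a+a'$ to $x+b+a'$ and then to $x+b+b'$. Define
\[
\Pi(\pi)=T_{x_0}\circ\Pi(\sigma_1)\circ T_{x_1}\circ\dots\circ\Pi(\sigma_n)\circ T_{x_n}.
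\]
Property (P1) is clear. For (P2), let $\pi\sqsubseteq\pi'$, with $\sigma_i\sqsubseteq\sigma'_{h(i)}$. The difference of the values of these two steps is in $\Pi(\sigma_i)$. The remaining steps of $\pi'$ form $n+1$ segments, and the one numbered $i\in\{0,\dots,n\}$ joins two vectors above $x_i$. It thus gives an element of $T_{x_i}$. Composing these elements yields $\val(\pi')-\val(\pi)\in\Pi(\pi)$. Moreover $T_{x_0}\subseteq T_{x'_0}$, $\Pi(\sigma_i)\subseteq\Pi(\sigma'_{h(i)})$ and $T_{x_i}\subseteq T_{x'_{h(i)}}$, and all other factors of $\Pi(\pi')$ contain the identity. So $\Pi(\pi)\subseteq\Pi(\pi')$.

It remains to define $\varphi^{[m]}$. Consider the following moves from $(x,a_1,\dots,a_m)$ to $(y,b_1,\dots,b_m)$:
\begin{itemize}
\item $\psi^{[m]}\bigl((x,y),(a_1,b_1),\dots,(a_m,b_m)\bigr)$ holds; or
\item for some $i$, $\varphi(x+a_i,x+b_i)$ holds, while $y=x$ and $b_j=a_j$ for $j\ne i$.
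\end{itemize}
Let $\chi$ be their disjunction. In $\chi^\uparrow$, a move of the first kind is a step $\sigma$ together with $m$ elements of $\Pi(\sigma)$. A move of the second kind applies $T_x$ to one of the $a_i$. As $T_x$ is reflexive and transitive, we can take $\varphi^{[m]}=\chi^\circledast$. This formula contains one copy of $\psi^{[m]}$ and $m$ untranslated copies of $\varphi$, so the total size is polynomial.
\end{proof}

\begin{theorem}\label{thm:elim}
Given a formula $\varphi(z,x,y)$, one can compute in polynomial time a formula equivalent to $\Ram x,y\;\varphi(z,x,y)$.
\end{theorem}

\begin{proof}
Fix $z$. In the structure of Lemma~\ref{lem:selfpump}, keep the witnesses whose value starts with $z$, and in their monoids keep the vectors that vanish on the $z$-components. This is a pumping structure for $\varphi(z,\cdot,\cdot)$. By Theorem~\ref{thm:lasso} and Lemma~\ref{lem:linear}, there is an infinite clique exactly when there are $c,c',s_0,\dots,s_{k+1}$ such that $\varphi^{[2k+5]}$ holds of $(z,c,c')$ and of the vectors~\eqref{eq:chain}. Here $g=c'-c$, and these vectors are padded with zeros on the $z$-components. This condition is a formula in $z$.
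\end{proof}

\begin{corollary}\label{cor:logic}
Consider the logic built from Presburger formulas and reachability relations of \vnz, using $\wedge$, $\vee$, $\exists$, $\circledast$ and $\Ram$. Its satisfiability problem is Ackermann-complete.
\end{corollary}

\begin{proof}
Translate the atoms by quantifier elimination and Proposition~\ref{prop:formulas}. Then eliminate the Ramsey quantifiers from the inside out. This takes elementary time. Conclude by Proposition~\ref{prop:formulas} and Theorem~\ref{thm:nz}.
\end{proof}

\section{Deciding cliques in the presence of a stack}\label{sec:stack}

This section proves our main theorem.

\begin{theorem}\label{thm:main}
Given a definable relation $R\subseteq\N^k\times\N^k$, one can decide whether $R$ has an infinite clique.
\end{theorem}

Fix a GVAS $G$ of dimension $d$ defining $R$. We may assume that its rules have the form $X\to YZ$ or $X\to a$ with $a\in\Z^d$.

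\paragraph{Witnesses.}
A \emph{witness} is a derivation tree for some $0\to_G(c,c',0)$, and its value is $(c,c')$. Its nodes are the occurrences of nonterminals, so its leaves carry the rules $X\to a$. A node $n$ has a nonterminal $X_n$, and counter values $\inp_n$ and $\out_n$ before and after its yield. Label $n$ by its rule, by $\inp_n$ and $\out_n$, and, if $n$ is not a leaf, by the value between its two children. Labels are compared by requiring equal rules and larger vectors.

Let $\rho\sqsubseteq\rho'$ if $\val(\rho)\le\val(\rho')$ and there is a homeomorphic embedding $h$ of $\rho$ into $\rho'$ that respects this order on labels. This is a wqo. Since $n$ and $h(n)$ carry the same rule, $h$ sends the left (right) child of $n$ into the left (right) subtree of $h(n)$.

\paragraph{Pumps.}
Let $X$ be a nonterminal and $\theta=(\theta_1,\theta_2)\in\N_\omega^d\times\N_\omega^d$. Define $T(X,\theta)$ as the set of $(a,a',b',b)\in(\N^d)^4$ for which there is a derivation $X\Rightarrow^*uXv$, with $u,v$ terminal words, such that
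\[
a'=a+\Delta(u),\quad b=b'+\Delta(v),\quad
\theta_1+a+\Delta(u')\ge0,\quad\theta_2+b'+\Delta(v')\ge0
\]
for all prefixes $u'$ of $u$ and $v'$ of $v$. So $\theta$ says how much the two sides of the context may borrow. The set $T(X,\theta)$ grows with $\theta$ and contains the \emph{trivial} tuples $(a,a,b,b)$. It is a monoid, as one sees by nesting two contexts. Each of its elements belongs to $T(X,\theta[K])$ for all large $K$, where $\theta[K]$ is $\theta$ with $\omega$ replaced by $K$.

The set $T(X,\theta)$ is effectively definable. Indeed, the words $uv$ with $u$ and $v$ acting on two separate copies of the counters form a context-free language. Lemma~\ref{lem:closure} applies, with $K$ quantified existentially.

A \emph{flow} on $\rho$ assigns a tuple $\tau_n=(a_n,a'_n,b'_n,b_n)\in(\N^d)^4$ to each node $n$, in such a way that
\[
a'_n=b'_n\ \text{ at a leaf},\qquad
a'_n=a_l,\quad b_l=a_r,\quad b_r=b'_n\ \text{ if $n$ has children $l,r$}.
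\]
It \emph{realizes} $p\in\N^{2k}$ if $a_n=0$ and $b_n=(p,0)$ at the root. It is a \emph{pump} if $\tau_n\in T(X_n,(\inp_n,\out_n))$ for all $n$. Let $\Pi(\rho)$ be the set of vectors realized by pumps. It is a monoid.

\begin{lemma}\label{lem:transfer}
Let $h$ embed $\rho$ into $\rho'$, and let $\tau$ be a flow on $\rho$ that realizes $p$. Then $p$ is realized by a flow $\tau'$ on $\rho'$ such that $\tau'_{h(n)}=\tau_n$ for all $n$ and all other tuples are trivial.
\end{lemma}

\begin{proof}
If $n$ is the root of $\rho$, let $m(n)$ be the root of $\rho'$. If $n$ is the left (right) child of $n'$, let $m(n)$ be the left (right) child of $h(n')$. Then $h(n)$ lies in the subtree of $m(n)$. Assign $(a_n,a_n,b_n,b_n)$ to the nodes on the path from $m(n)$ to $h(n)$, excluding $h(n)$. Assign $(a_n,a_n,a_n,a_n)$ throughout the subtrees hanging to the left of this path, and $(b_n,b_n,b_n,b_n)$ throughout those hanging to the right. All flow equations hold.
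\end{proof}

\begin{lemma}\label{lem:structure}
These data form a pumping structure for $R$.
\end{lemma}

\begin{proof}
Given a pump, induction from the leaves shows that $X_n$ derives a word that leads from $\inp_n+a_n$ to $\out_n+b_n$. First use the rule at $n$ to lead from $\inp_n+a'_n$ to $\out_n+b'_n$, then wrap this in the context given by $\tau_n$. At the root, this gives (P1).

Let $h$ witness $\rho\sqsubseteq\rho'$, and let $m(n)$ be as in the previous proof. The nodes $m(n)$ and $h(n)$ both carry $X_n$, and their values dominate those of $n$. The context between them shows that
\[
\tau_n=\bigl(\inp_{m(n)}-\inp_n,\ \ \inp_{h(n)}-\inp_n,\ \ \out_{h(n)}-\out_n,\ \ \out_{m(n)}-\out_n\bigr)
\]
belongs to $T(X_n,(\inp_n,\out_n))$. These tuples form a flow that realizes $\val(\rho')-\val(\rho)$. Finally, $\Pi(\rho)\subseteq\Pi(\rho')$ follows from Lemma~\ref{lem:transfer}, because $T(X,\theta)$ grows with $\theta$.
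\end{proof}

\paragraph{Approximate pumps.}
We do not know how to define the pumps of all witnesses by a single GVAS. We relax them in two ways. The first is to allow rescaling. For a monoid $T\subseteq\N^n$, let
\[
\overline T=\{x\in\N^n\mid Nx\in T\text{ for some }N\ge1\}.
\]
This is again a monoid.

\begin{lemma}\label{lem:cone}
If the monoid $T$ is definable, then $\overline T$ is effectively semilinear.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:gkm} to $T$. Let $K$ be the real cone generated by the periods of all the linear sets obtained, and let $C$ be the real convex cone generated by $T$. We claim that $K$ is the closure of $C$.

If $t\in T$, then infinitely many multiples $\ell t$ lie in one of the linear sets. Dividing by $\ell$ and passing to the limit gives $t\in K$. Conversely, let $p$ be a positive combination of all the periods of one linear set, with base $b$. Then $p=\lim_\ell(b+\ell p)/\ell$ lies in the closure of $C$. Each period is a limit of rescaled such combinations, which proves the claim.

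A convex set contains the relative interior of its closure. By Carath\'eodory's theorem, a rational point of $C$ is a nonnegative rational combination of elements of $T$. So $\overline T$ contains all integer points of the relative interior of $K$. The rest of $\overline T$ is the union of the sets $\overline{T\cap F}$, where $F$ ranges over the proper faces of $K$. Each $T\cap F$ is a definable monoid of smaller dimension, and we conclude by induction.
\end{proof}

The second relaxation is to borrow freely from large counters. Let $B\ge1$ and $\Theta_B=\{0,\dots,B-1,\omega\}^{2d}$. A \emph{$B$-marking} of a witness $\rho$ assigns to each node $n$ some $\theta_n\in\Theta_B$ with $\theta_n[B]\le(\inp_n,\out_n)$. Let $\overline\Pi(\rho,\theta)$ be the monoid of vectors realized by flows with $\tau_n\in\overline{T(X_n,\theta_n)}$ for all $n$. If $\theta_n$ is obtained from $(\inp_n,\out_n)$ by replacing all entries that are at least $B$ by $\omega$, then
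\begin{equation}\label{eq:over}
\Pi(\rho)\subseteq\overline\Pi(\rho,\theta).
\end{equation}

\begin{lemma}\label{lem:approx}
Given $B$ and $m$, the following set is effectively definable:
\[
\{(\val(\rho),p_1,\dots,p_m)\mid\theta\text{ is a $B$-marking of $\rho$, and }p_1,\dots,p_m\in\overline\Pi(\rho,\theta)\}.
\]
\end{lemma}

\begin{proof}
We use $2m+1$ blocks of $d$ counters: a \emph{main} block, and a \emph{shift} block and a \emph{buffer} for each $i\le m$. The outputs are the first $2k$ counters of the main block and of each shift block.

For $\tau=(a,a',b',b)$, the terminal $L_i(\tau)$ subtracts $a$ from shift $i$ and adds $a'$ to buffer $i$. The terminal $R_i(\tau)$ subtracts $b'$ from shift $i$ and adds $b$ to buffer $i$. A nonterminal $F_i$ moves any number of tokens from buffer $i$ to the corresponding counters of shift $i$. The word $\mathrm{test}(c)$ subtracts $c$ from the main block and then adds it back.

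Each nonterminal $X$ of $G$ has two copies, $\hat X$ and $X^\circ$. A rule $X\to YZ$ becomes $X^\circ\to\hat Y\hat Z$. A rule $X\to a$ becomes $X^\circ\to a$, acting on the main block. For every $\theta=(\theta_1,\theta_2)\in\Theta_B$, let $\hat X$ derive the words
\[
\mathrm{test}(\theta_1[B])\ \ W_1[\cdots W_m[X^\circ]\cdots]\ \ \mathrm{test}(\theta_2[B]),
\]
where $W_i[w]$ stands for any word
\[
L_i(\tau_0)L_i(\tau_1)\cdots L_i(\tau_r)\ F_i\ \ w\ \ R_i(\tau_r)\cdots R_i(\tau_1)R_i(\tau_0)\ F_i .
\]
Here $\tau_0$ is the base and $\tau_1,\dots,\tau_r$ are periods, possibly repeated, of one of the linear sets making up $\overline{T(X,\theta)}$. By Lemma~\ref{lem:cone}, finitely many computable rules achieve this. The start symbol is the hatted start symbol of $G$.

A marked witness with $m$ suitable flows gives a run of this GVAS, in which each $F_i$ empties its buffer.

Conversely, consider a run that ends with all non-output counters at zero. On the main block it follows a witness $\rho$, and the tests show that the chosen $\theta$'s form a $B$-marking. Fix $i$. At a node $n$, record the sum of shift $i$ and buffer $i$ at four moments: on entering $\hat X$, on entering $X^\circ$, on leaving $X^\circ$, and on leaving $\hat X$. These records form a flow that realizes the $i$th output.

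Let $(a,a',b',b)=\tau_0+\dots+\tau_r$ be the tuple chosen at $n$. The shift block receives nothing during the sequence of $L_i$'s, so it contains at least $a$ beforehand. Likewise it contains at least $b'$ before the sequence of $R_i$'s. So the record at $n$ is $(a,a',b',b)$ plus a trivial tuple, and it belongs to $\overline{T(X_n,\theta_n)}$.
\end{proof}

Say that $R$ \emph{passes test $B$} if there is a $B$-marked witness $(\rho,\theta)$ whose gap $g$ is divisible by $B!$ and such that $(\overline\Pi(\rho,\theta),g)$ has a lasso. By Lemmas~\ref{lem:linear}, \ref{lem:approx} and~\ref{lem:closure}, this is the nonemptiness of a definable set. It is therefore decidable, by Theorem~\ref{thm:gkm}.

\paragraph{Passing to the limit.}
Each test may succeed for a spurious reason. The next proposition shows that they cannot all do so.

\begin{proposition}\label{prop:limit}
The relation $R$ has an infinite clique if and only if it passes test $B$ for every $B\ge1$.
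\end{proposition}

\begin{proof}
If there is a clique, apply Theorem~\ref{thm:lasso} with $\mu=B!$ and use~\eqref{eq:over}.

Conversely, choose a successful marked witness for each $B$. Add to the label of each node $n$ the set of positions where $\theta_n$ is $\omega$, and require embeddings to preserve this set. There are finitely many such sets, so the order is still a wqo. We obtain $B_1<B_2<\cdots$ and $B_i$-marked witnesses $(\rho_i,\theta^i)$ such that $\rho_i\sqsubseteq\rho_j$ for $i<j$, by an embedding that preserves the positions of $\omega$. Let $g_i$ be the gap of $\rho_i$. Let $\delta_i$ be a lasso for $(\overline\Pi(\rho_i,\theta^i),g_i)$, with ratio $M_i$.

\smallskip\noindent\emph{Claim.} For every $p\in\overline\Pi(\rho_i,\theta^i)$ there is $N\ge1$ such that $Np\in\Pi(\rho_j)$ for all large $j$.

\smallskip
Let $\tau$ be a suitable flow that realizes $p$. As $\rho_i$ is finite, there are $N$ and $K$ such that $N\tau_n\in T(X_n,\theta^i_n[K])$ for all its nodes $n$. Let $j>i$ with $B_j\ge K$, and let $h$ embed $\rho_i$ into $\rho_j$. Where $\theta^i_n$ is finite, it is at most the value at $n$, and hence at most the value at $h(n)$. Where it is $\omega$, so is $\theta^j_{h(n)}$, and the value at $h(n)$ is at least $B_j$. Thus $\theta^i_n[K]\le(\inp_{h(n)},\out_{h(n)})$. Lemma~\ref{lem:transfer} turns $N\tau$ into a pump of $\rho_j$, which proves the claim.

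\smallskip
Choose $r\ge1$ such that $g_1,\dots,g_r$ span the vector space $V$ spanned by all the gaps. By the claim, there is $N\ge1$ such that, for all $i\le r$ and all large $j$,
\begin{equation}\label{eq:true}
N\delta_i,\ \ N\delta_i\pm Ng_i\ \in\ \Pi(\rho_j)_0
\qquad\text{and}\qquad
(N\delta_i,M_iN\delta_i)\in\Pi(\rho_j).
\end{equation}
The group generated by $Ng_1,\dots,Ng_r$ has finite index in $V\cap\Z^k$, and $g_j\in B_j!\,(V\cap\Z^k)$. So we can fix $j$ large enough that~\eqref{eq:true} holds and $g_j=\sum_{i\le r}n_iNg_i$ for some integers $n_i$.

Let $t\ge1$ bound all $|n_i|$, and put $\delta=t\sum_{i\le r}N\delta_i$. Each vector $tN\delta_i\pm n_iNg_i$ is a sum of $t$ vectors among $N\delta_i$ and $N\delta_i\pm Ng_i$. Hence $\delta$ and $\delta\pm g_j$ belong to $\Pi(\rho_j)_0$. With $M=\max_{i\le r}M_i$, \eqref{eq:true} also gives $(N\delta_i,MN\delta_i)\in\Pi(\rho_j)$, and so $(\delta,M\delta)\in\Pi(\rho_j)$. Thus $\rho_j$ has a lasso, and Theorem~\ref{thm:lasso} yields a clique.
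\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run two searches in parallel. The first enumerates witnesses, flows and contexts until it finds a witness with a lasso. The second performs the tests $B=1,2,\dots$ until one fails. By Theorem~\ref{thm:lasso} and Lemma~\ref{lem:structure}, the first halts exactly when there is an infinite clique. By Proposition~\ref{prop:limit}, the second halts exactly when there is none.
\end{proof}

\section{Fair model checking is decidable}\label{sec:mc}

The \emph{observation} of a configuration consists of its state, its counters and, for a pushdown VAS, its top stack symbol. We encode observations as vectors. Let $\psi$ be a Presburger formula on pairs of observations. An infinite run with observations $\alpha_0,\alpha_1,\dots$ is \emph{$\psi$-fair} if there are positions $n_0<n_1<\cdots$ such that $\psi(\alpha_{n_i},\alpha_{n_j})$ holds for all $i<j$.

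If $\psi$ ignores its second argument, this says that a Presburger set is visited infinitely often. Weak fairness is a conjunction of such conditions, once the last transition is stored in the state. If $\psi(\alpha,\alpha')$ is $f(\alpha)<f(\alpha')$ for a linear form $f$, it says that $f$ is unbounded from above along the run.

The \emph{fair model-checking problem} takes a system with labeled transitions, a B\"uchi automaton, and formulas $\psi_1,\dots,\psi_r$. It asks whether some infinite run from the initial configuration has an accepted trace and is $\psi_i$-fair for every $i$. Applied to an automaton for the negation of an LTL formula, it decides whether all fair runs satisfy that formula.

\begin{theorem}\label{thm:mc}
Fair model checking is decidable for pushdown VAS. For \vnz, and in particular for VAS with states and at most one zero-test, it is Ackermann-complete.
\end{theorem}

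\begin{proof}
Take the product with the automaton, and express its acceptance condition by one more formula $\psi_i$. Only the fairness conditions remain.

Consider first a pushdown VAS. We identify an observation with the configuration whose stack holds only its top symbol. Write $\alpha\leadsto\alpha'$ if some run from $\alpha$ ends in a configuration with observation $\alpha'$. A \emph{round} is a tuple $(\alpha,\beta_1,\dots,\beta_r,\alpha')$ for which such a run shows the observations $\beta_1,\dots,\beta_r$, in this order, before its last position.

The relation $\leadsto$ and the set of rounds are definable. Take $r+1$ copies of the counters, update the $i$th copy only up to a guessed $i$th position, and update the last copy throughout. For each choice of the states and stack symbols in the tuple, the resulting sequences of updates form a context-free language. Lemma~\ref{lem:closure} applies.

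Let $\alpha_0$ be the initial observation. Let $R$ relate two rounds $(\alpha,\beta,\alpha')$ and $(\tilde\alpha,\tilde\beta,\tilde\alpha')$ if
\[
\alpha_0\leadsto\alpha,\qquad\alpha'\leadsto\tilde\alpha,\qquad\psi_i(\beta_i,\tilde\beta_i)\ \text{ for all }i.
\]
This relation is definable. We show that it has an infinite clique exactly when there is a fair run.

A run from a one-symbol stack can be replayed on top of any stack. So the rounds of a clique, together with the runs that connect consecutive rounds, concatenate into an infinite run. This run is $\psi_i$-fair for each $i$.

Conversely, take a fair run. Call a position \emph{stable} if the stack height never drops below its height at this position afterwards. Position $0$ is stable, and there are infinitely many stable positions. After a stable position, the run never reads the part of the stack that lies below the top symbol there. Choose stable positions $n_0<n_1<\cdots$ such that each interval $[n_j,n_{j+1})$ contains, in order, one position from each of the $r$ sequences that witness fairness. These intervals give rounds, and the rounds form a clique of $R$. Theorem~\ref{thm:main} now gives decidability.

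For a \vnz, the same construction applies with $\leadsto$ equal to reachability and all positions stable. The relation $R$ is expressible in the logic of Corollary~\ref{cor:logic}, which gives the upper bound. For hardness, we reduce from reachability of $(q,x)$. Add a transition from $q$ to a fresh state $q'$ and a loop on $q'$, both with effect $0$, and require $(q',x)$ to occur infinitely often.
\end{proof}

For \vnz, the initial configuration can be kept as a parameter, and the $\psi_i$ can be arbitrary formulas of the logic of Corollary~\ref{cor:logic}. The fair path quantifier can therefore be nested inside its own fairness conditions, at no cost in complexity.

\section{The home-space problem is undecidable with one zero-test}\label{sec:home}

A set $H$ of configurations is a \emph{home space} if it can be reached from every reachable configuration. For VAS and semilinear $H$, this property is decidable~\cite{JL24}.

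\begin{theorem}\label{thm:home}
Given a VAS with states and one zero-test, and a semilinear set $H$, it is undecidable whether $H$ is a home space.
\end{theorem}

\begin{proof}
We reduce from the inclusion $S_1\subseteq S_2$ between the reachability sets of two VAS $\mathcal V_1,\mathcal V_2$ of dimension $d$, which is undecidable~\cite{Hack76}. Let $v_1,v_2$ be their initial vectors. We use three blocks $x,x',y$ of $d$ counters, and a tested counter $z$. Every transition updates $z$ so that it equals the sum of the entries of $x'$ and $y$. There are four states.
\begin{itemize}
\item The system starts in \textsf{generate}, with $x=v_1$ and all other counters at zero. It fires actions of $\mathcal V_1$ on $x$. It may move to \textsf{try}, adding $v_2$ to $y$.
\item In \textsf{try}, it fires actions of $\mathcal V_2$ on $y$. It may move to \textsf{match}.
\item In \textsf{match}, it may decrement $x(i)$ and $y(i)$ while incrementing $x'(i)$. It may move to \textsf{undo}.
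\item In \textsf{undo}, it may decrement $y(i)$, or move a token from $x'(i)$ to $x(i)$. If $z=0$, it may return to \textsf{try}, adding $v_2$ to $y$.
\end{itemize}
Let $H$ be the set of configurations in state \textsf{match} with $x=y=0$.

Suppose that the system leaves \textsf{generate} with $x=v$. The possible values of $v$ are exactly the elements of $S_1$. From then on $x+x'=v$, and each visit to \textsf{try} starts with $x=v$ and $y=v_2$. Such an attempt can reach $H$ if and only if $v\in S_2$. From any later configuration, the system can go to \textsf{undo}, bring $z$ to zero and start a new attempt. So $H$ is reachable from each of these configurations if $v\in S_2$, and from none of them otherwise. Since \textsf{generate} can be left at any time, $H$ is a home space if and only if $S_1\subseteq S_2$.
\end{proof}

\section{Conclusion and perspectives}

\paragraph{Summary.}
Infinite cliques in the relations of pushdown VAS are witnessed by geometric lassos, and their absence is witnessed by the failure of one approximate test. This makes $\omega$-regular model checking decidable under arbitrary Presburger fairness conditions. Nested zero-tests can define their own pumps, so for them the Ramsey quantifier adds no expressive power.

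\paragraph{With and without a zero-test.}
These results give a two-sided answer to the question of~\cite{BFLZ12}. Linear-time properties over actions, together with recurrence properties over the counters, stay decidable with one zero-test, with nested tests and with a stack. The semilinear home-space property does not survive a single test.

\paragraph{Complexity.}
For nested zero-tests our bounds are tight. For the stack we prove decidability only. The algorithm runs two searches, and we have no bound on the threshold $B$ at which a test fails.

\paragraph{Future work.}
We leave open whether the sets definable by GVAS are closed under the Ramsey quantifier. The proof of Proposition~\ref{prop:limit} does not give this, since for a relation with parameters the threshold $B$ may depend on the parameters. An effective closure theorem would allow nested fair path quantifiers in the presence of a stack.

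\end{document}
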